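\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[On Mazur's rotation problem]
{On Mazur's rotation problem and norms of constant width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every family of pairwise $\ka$-equivalent inner products can be
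completed to a family of constant width. It follows that a group of operators on
a Hilbert space, bounded by $M$, preserves a norm whose sphere is touched at every
point, from inside and from outside, by ellipsoids of distortion at most $M$.
We then determine which Banach spaces embed isometrically in a renormed Hilbert
space so that their whole unit sphere lies in one orbit of the isometry group.
Mazur's problem itself remains open.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A norm is \emph{transitive} if its surjective linear isometries act transitively
on the unit sphere, and \emph{almost transitive} if their orbits are dense in the
sphere. The following is the isometric part of Mazur's rotation problem; see
\cite{FR,CFR}.

\begin{question}\label{q-M}
Is every equivalent (almost) transitive norm on a Hilbert space induced by an
inner product?
\end{question}

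\textbf{We do not settle this question.} We solve a relative version of it, in
which only the sphere of a given subspace has to lie in one orbit. We also show
that an exact extremal property of transitive norms, which answers the question
in finite dimensions, is shared by non-Euclidean norms at every distance from
Hilbert space.

All spaces are real. A Banach space $X$ is \emph{Hilbertian} if it is isomorphic
to a Hilbert space, and $d(X)$ is then its Banach--Mazur distance to that space.
A \emph{form} is a continuous quadratic form $U$, and $U(\cdot,\cdot)$ is the
associated symmetric bilinear form. Put
$$
\Ucal_\ka(X)=\{U \text{ a form on } X:\ \|\cdot\|^2\le U\le \ka\|\cdot\|^2\}.
$$
Thus $d(X)^2$ is the infimum of those $\ka$ for which this set is nonempty.
We say that $X$ has \emph{constant width $\ka$} if
$$
\{U(x): U\in\Ucal_\ka(X)\}=[1,\ka]\qquad\text{for every unit vector } x.
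$$
Let $w(X)$ be the infimum of such $\ka$. Clearly $w(X)\ge d(X)^2$, and equality
holds when $X$ is almost transitive (Lemma \ref{lem-orbit}). The next example
shows the strength of this equality.

\begin{exa}\label{exa-fd}
If $\dim X<\infty$ and $w(X)=d(X)^2$, then $X$ is Euclidean.

Indeed, by compactness $X$ has constant width $\ka=w(X)$. Suppose $\ka>1$.
Each unit vector has a neighborhood in the sphere on which some
$U\in\Ucal_\ka(X)$ takes values in the open interval $(1,\ka)$. Finitely many of
these neighborhoods cover the sphere. The average of the corresponding forms
maps the sphere into a compact subset of $(1,\ka)$, so $d(X)^2<\ka$.
\end{exa}

The paper is arranged as follows. Section \ref{sec-width} contains the elementary
facts about constant width. In Section \ref{sec-compl} we prove the completion
theorem, Theorem \ref{thm-compl}. It implies that a group of operators bounded by
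$M$ preserves a norm of constant width $M^2$. Fang, Hu, Bao and Liu \cite{FHBL}
recently constructed invariant norms whose moduli of convexity and smoothness are
both of power type $2$. Constant width $M^2$ is an isometric strengthening of this
conclusion, and it gives the optimal width for every bounded group
(Corollary \ref{cor-group}). In Section \ref{sec-exa} we show that
Example \ref{exa-fd} fails in infinite dimensions at every distance $d>1$.

Finally, in Section \ref{sec-rot} we prove that a Banach space $X$ embeds
isometrically in a Hilbertian space, with its sphere inside a single orbit, if and
only if $X$ is $2$-uniformly smooth and $2$-uniformly convex. The infimum of the
distances of such ambient spaces to Hilbert space lies between $w(X)^{1/2}$ and
$w(X)$. The closest earlier result we know is Lusky's theorem \cite{Lu}, by which
every separable Banach space is $1$-complemented in a separable almost transitive
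space. That theorem makes all unit vectors of the ambient space approximately
equivalent, which ours does not, but it does not keep the ambient space Hilbertian.

\section{Norms of constant width}\label{sec-width}

Throughout, $F=\|\cdot\|^2$ and $S_X$ is the unit sphere. Since $\Ucal_\ka(X)$ is
convex, $X$ has constant width $\ka$ exactly when for each $x\in S_X$ there are
forms $U_x,L_x$ with
\begin{equation}\label{eq-contact}
\ka^{-1}F\le L_x\le F\le U_x\le\ka F,\qquad L_x(x)=U_x(x)=1.
\end{equation}

\begin{lem}\label{lem-hom}
Let $x\in S_X$ and let $f\in X^*$ satisfy $f(x)=1$. Suppose that $L\le F\le U$,
where $L,U$ are forms such that
\begin{equation}\label{eq-taylor}
1+2f(h)+L(h)\le F(x+h)\le 1+2f(h)+U(h)\qquad(h\in X).
\end{equation}
Then there are forms $L_x,U_x$ with $L\le L_x\le F\le U_x\le U$ and
$L_x(x)=U_x(x)=1$.
\end{lem}

\begin{proof}
Put $a=U(x)-1$, $c=1-L(x)$, $\ell=U(\cdot,x)-f$ and $k=f-L(\cdot,x)$.
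Then $\ell(x)=a\ge0$ and $k(x)=c\ge0$. Substituting $h=z/s-x$ in
\eqref{eq-taylor} and multiplying by $s^2$, we get
$$
L(z)+2sk(z)-cs^2\le F(z)\le U(z)-2s\ell(z)+as^2 .
$$
This holds for $s=0$ as well. If $a=0$ take $U_x=U$. Otherwise the choice
$s=\ell(z)/a$ shows that $U_x=U-\ell^2/a$ has the required properties.
Likewise take $L_x=L$ if $c=0$, and $L_x=L+k^2/c$ otherwise.
\end{proof}

A space is $2$-uniformly convex and $2$-uniformly smooth when, for some $C\ge1$
and all $x,h$,
\begin{equation}\label{eq-par}
C^{-1}F(h)\le\tfrac12\bigl(F(x+h)+F(x-h)\bigr)-F(x)\le CF(h).
\end{equation}

\begin{lem}\label{lem-par}
If $X$ has constant width $\ka$, then \eqref{eq-par} holds with $C=\ka$.
Conversely, if \eqref{eq-par} holds, then $X$ is Hilbertian and
$w(X)\le Cd(X)^2$.
\end{lem}

\begin{proof}
For the first assertion, normalize $x$ and apply the parallelogram law to
$U_x$ and $L_x$. The case $x=0$ is trivial.

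Iterating \eqref{eq-par} shows that $X$ has type $2$ and cotype $2$. By
Kwapie\'n's theorem \cite{Kw} such a space is Hilbertian. Let
$Q\in\Ucal_\lambda(X)$, let $x\in S_X$, and let $f$ be a norming functional of $x$.
Fix $h$ and put $\phi(t)=F(x+th)$. By \eqref{eq-par}, the function
$\phi(t)-CF(h)t^2$ is concave and $\phi(t)-C^{-1}F(h)t^2$ is convex.
Hence $\phi$ is differentiable, $\phi'(0)=2f(h)$, and \eqref{eq-taylor} holds with
$U=CQ$ and $L=Q/(C\lambda)$. Lemma \ref{lem-hom} gives \eqref{eq-contact} with
$\ka=C\lambda$.
\end{proof}

Tangent ellipsoids were used in the study of transitive renormings by
Cabello S\'anchez \cite{Ca}. We need the following quantitative form of that idea.

\begin{lem}\label{lem-orbit}
Let $X$ be a subspace of $Y$, where $\Ucal_\ka(Y)\neq\emptyset$. If $S_X$ lies in the
closure $O$ of an orbit of $\Iso(Y)$, then $X$ has constant width $\ka$.
\end{lem}

\begin{proof}
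Take $Q\in\Ucal_\ka(Y)$, and let $m$ and $M$ be its infimum and supremum on $O$.
Then $M\le\ka m$. The orbit of any $x\in S_X$ is dense in $O$, so there are
isometries $g_n$ with $Q(g_nx)\to m$. The forms $m^{-1}Q\circ g_n$ map $S_X$ into
$[1,\ka]$. A pointwise cluster point of their restrictions belongs to
$\Ucal_\ka(X)$ and equals $1$ at $x$. To obtain the value $\ka$, choose
$Q(g_nx)\to M$ and use $\ka M^{-1}Q\circ g_n$.
\end{proof}

\section{A completion theorem}\label{sec-compl}

\begin{defn}
A nonempty family $\Ucal$ of forms on a Hilbert space $(H,|\cdot|)$, each
equivalent to $|\cdot|^2$, has \emph{ratio $\ka$} if $U\le\ka V$ for all
$U,V\in\Ucal$.
\end{defn}

In Euclidean space every bounded set lies in a body of constant width with the
same diameter, while in a general normed space this fails \cite{Eg}. The next
theorem is a version of the Euclidean statement for the cone of positive forms.

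\begin{thm}\label{thm-compl}
Let $\Ucal$ have ratio $\ka$. There is an equivalent norm on $H$, of constant width
$\ka$, such that
$$
\|\cdot\|^2\le U\le\ka\|\cdot\|^2\qquad(U\in\Ucal),
$$
and such that every invertible operator which permutes $\Ucal$ is an isometry.
\end{thm}

The norm is defined by an envelope over centered random vectors. Such envelopes
go back to Pisier \cite{Pi}, and a martingale construction is used in \cite{FHBL}
to combine convexity with smoothness. The use of an envelope to obtain two-sided
second order bounds is also familiar from the work of Wells \cite{We} and from
Ilmanen's insertion lemma \cite{Il}. Here the penalty is taken from the family
$\Ucal$ itself, and this is why no constant is lost.

\begin{proof}
Let $\Kcal$ be the closed convex hull of $\Ucal$ in the topology of pointwise
convergence. It is compact and still has ratio $\ka$. In this proof $\xi$ and
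$\eta$ denote random vectors in $H$ with finitely many values and mean zero. Put
\begin{gather*}
m(z)=\min_{U\in\Kcal}U(z),\\
\Phi^+(\xi)=\max_{U\in\Kcal}\E U(\xi),\qquad
\Phi^-(\xi)=\ka^{-1}\min_{U\in\Kcal}\E U(\xi),
\end{gather*}
and define
\begin{equation}\label{eq-F}
F(z)=\inf_\xi\ \bigl[\E\, m(z+\xi)-\Phi^-(\xi)\bigr].
\end{equation}
Taking $\xi=0$ gives $F\le m$. For $U\in\Kcal$ we have $m\ge\ka^{-1}U$, so
$$
\E\,m(z+\xi)\ge\ka^{-1}U(z)+\ka^{-1}\E U(\xi)\ge\ka^{-1}U(z)+\Phi^-(\xi).
$$
Therefore
\begin{equation}\label{eq-sand}
F\le U\le\ka F\qquad(U\in\Kcal).
\end{equation}
It is clear from \eqref{eq-F} that $F(sz)=s^2F(z)$ for $s\in\R$, and that $F$ is
invariant under the operators which permute $\Ucal$.

\begin{claim}\label{claim-gap}
For all $z$ and $\eta$,
$$
\Phi^-(\eta)\le\E F(z+\eta)-F(z)\le\Phi^+(\eta).
$$
\end{claim}

If $U\in\Kcal$ satisfies $U(y)=m(y)$, then
$$
\E\,m(y+\eta)\le U(y)+\E U(\eta)\le m(y)+\Phi^+(\eta).
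$$
Thus, for any $\xi$, taken independent of $\eta$,
$$
\E F(z+\eta)\le\E\,m(z+\xi+\eta)-\Phi^-(\xi)
\le\E\,m(z+\xi)-\Phi^-(\xi)+\Phi^+(\eta).
$$
Taking the infimum over $\xi$ gives the upper bound.

For the lower bound, let $\eta$ take the values $h_i$ with probabilities $p_i$.
Choose $\xi_i$ attaining the infimum which defines $F(z+h_i)$ up to $\ep$. Let
$\zeta$ have the law obtained by mixing the laws of $h_i+\xi_i$ with weights $p_i$.
Then $\zeta$ is centered, and $\E U(\zeta)=\E U(\eta)+\sum_ip_i\E U(\xi_i)$ for every
form $U$. Hence $\Phi^-(\zeta)\ge\Phi^-(\eta)+\sum_ip_i\Phi^-(\xi_i)$, and
$$
F(z)\le\E\,m(z+\zeta)-\Phi^-(\zeta)\le\E F(z+\eta)+\ep-\Phi^-(\eta).
$$
This proves the claim.

\medskip

In particular $F$ is convex. With homogeneity and \eqref{eq-sand}, this shows that
$\|\cdot\|=F^{1/2}$ is an equivalent norm. Fix a unit vector $x$ and a norming
functional $f$, so that $F(x+h)\ge1+2f(h)$ for all $h$.

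We use the minimax theorem \cite{Fan} in the following form: if $\Kcal$ is compact
and convex, $\mathcal P$ is convex, and $B:\Kcal\times\mathcal P\to\R$ is affine in
each variable and continuous in the first, then
$\max_{\Kcal}\inf_{\mathcal P}B=\inf_{\mathcal P}\max_{\Kcal}B$.
Let $\mathcal P$ be the set of finitely supported centered probability measures.
Applied to the two halves of Claim \ref{claim-gap}, the theorem gives
$U\in\Kcal$ and $L\in\ka^{-1}\Kcal$ such that, simultaneously for all $\eta$,
\begin{equation}\label{eq-mm}
\E L(\eta)\le\E F(x+\eta)-1\le\E U(\eta).
\end{equation}

Let $\eta$ equal $h$ with probability $\ep/(1+\ep)$, and $-\ep h$ otherwise.
Then \eqref{eq-mm} reads
\begin{equation}\label{eq-two}
(1+\ep)L(h)\le F(x+h)-1+\frac{F(x-\ep h)-1}{\ep}\le(1+\ep)U(h).
\end{equation}
The fraction is at least $-2f(h)$. Letting $\ep\to0$ gives the upper bound in
\eqref{eq-taylor}. That bound shows in turn that the fraction is at most
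$-2f(h)+\ep U(h)$, so \eqref{eq-two} also gives the lower bound in
\eqref{eq-taylor}.

By \eqref{eq-sand} we have $\ka^{-1}F\le L\le F\le U\le\ka F$.
Lemma \ref{lem-hom} now provides forms satisfying \eqref{eq-contact}.
\end{proof}

\begin{cor}
The maximal families of ratio $\ka$ on $H$ are exactly the sets $\Ucal_\ka(X)$,
where $X$ is a renorming of $H$ of constant width $\ka$.
\end{cor}

\begin{proof}
Each such set has ratio $\ka$, and by Theorem \ref{thm-compl} every family of ratio
$\ka$ lies in one of them. If a form $W$ can be added to $\Ucal_\ka(X)$, then
$L_x\le W\le\ka U_x$ for all $x\in S_X$. Evaluation at $x$ gives
$W\in\Ucal_\ka(X)$.
\end{proof}

\begin{cor}\label{cor-group}
Let $G$ be a group of operators on $H$, all of norm at most $M$. There is a
$G$-invariant norm of constant width $M^2$ with
$M^{-1}|\cdot|\le\|\cdot\|\le|\cdot|$. It satisfies \eqref{eq-par} with $C=M^2$.
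Moreover
$$
\inf_X w(X)=\inf_X d(X)^2,
$$
where $X$ runs over the $G$-invariant renormings of $H$.
\end{cor}

\begin{proof}
The forms $z\mapsto|gz|^2$, $g\in G$, make up a $G$-invariant family of ratio $M^2$.
Apply Theorem \ref{thm-compl} and Lemma \ref{lem-par}. For the last assertion, let
$X$ be an invariant renorming and let $\ka>d(X)^2$. Then $\Ucal_\ka(X)$ is an
invariant family of ratio $\ka$, so there is an invariant renorming of constant
width $\ka$. The reverse inequality holds because $w\ge d^2$.
\end{proof}

\section{Non-Euclidean norms of optimal width}\label{sec-exa}

\begin{thm}\label{thm-opt}
For every $\ka>1$ there is a renorming $X$ of $\ell_2$ which has constant width
$\ka$ and satisfies $d(X)^2=\ka$.
\end{thm}

\begin{proof}
Write $\ell_2$ as the orthogonal sum of spaces $H_n$ of dimension $4^n$, $n\ge1$.
Hadamard matrices give two orthonormal bases $\mathcal E_n,\mathcal F_n$ of $H_n$
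with $|\langle e,f\rangle|=2^{-n}$ for $e\in\mathcal E_n$ and $f\in\mathcal F_n$.
Put $c_n=(1+2^{-n})^{-1}$ and
\begin{align*}
A_e(z)&=|z|^2+c_n(\ka-1)\langle z,e\rangle^2 &&(e\in\mathcal E_n),\\
B_f(z)&=|z|^2-c_n(1-\ka^{-1})\langle z,f\rangle^2 &&(f\in\mathcal F_n).
\end{align*}
For $e\in\mathcal E_n$ and $f\in\mathcal F_k$ we have $B_f\le|\cdot|^2\le A_e$, and
$$
\ka B_f(z)-A_e(z)
=(\ka-1)\bigl(|z|^2-c_n\langle z,e\rangle^2-c_k\langle z,f\rangle^2\bigr)\ge0.
$$
For $n\ne k$ this follows from orthogonality. For $n=k$ it follows from
$\langle z,e\rangle^2+\langle z,f\rangle^2\le(1+|\langle e,f\rangle|)|z|^2$.
So all these forms together have ratio $\ka$. Let $X$ be the renorming given by
Theorem \ref{thm-compl}.

Suppose $Q\in\Ucal_\lambda(X)$. For $e\in\mathcal E_n$ and $f\in\mathcal F_n$,
$$
Q(e)\ge F(e)\ge\ka^{-1}A_e(e),\qquad Q(f)\le\lambda F(f)\le\lambda B_f(f).
$$
Computing the trace of $Q$ on $H_n$ in the two bases gives
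$$
\ka^{-1}\bigl(1+c_n(\ka-1)\bigr)\le\lambda\bigl(1-c_n(1-\ka^{-1})\bigr).
$$
Letting $n\to\infty$, we get $\lambda\ge\ka$.
\end{proof}

\section{Placing a sphere in one orbit}\label{sec-rot}

\begin{defn}
A Banach space $X$ has \emph{paired width $\La$} if for every $x\in S_X$ there are a
norming functional $x^*$ and a form $b$ on $\ker x^*$ such that
\begin{equation}\label{eq-pair}
t^2+\La^{-1}b(u)\le F(tx+u)\le t^2+b(u)\qquad(t\in\R,\ u\in\ker x^*).
\end{equation}
We call such a form $b$ \emph{admissible at $x$}.
\end{defn}

The upper bound makes $x^*$ unique. Taking $t=0$ shows that
\begin{equation}\label{eq-bb}
\La^{-1}b\le F|_{\ker x^*}\le b'
\end{equation}
whenever $b$ and $b'$ are admissible at $x$.

\begin{lem}\label{lem-pair}
A space of constant width $\ka$ has paired width $\ka^2$.
\end{lem}

\begin{proof}
Let $x^*$ norm $x$, and let $U_x,L_x$ be as in \eqref{eq-contact}. The forms
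$U_x-(x^*)^2$ and $U_x-L_x$ are nonnegative and vanish at $x$. By the
Cauchy--Schwarz inequality, $U_x(x,\cdot)=L_x(x,\cdot)=x^*$. So for
$u\in\ker x^*$ we have $U_x(tx+u)=t^2+U_x(u)$ and $L_x(tx+u)=t^2+L_x(u)$.
Since $L_x\ge\ka^{-2}U_x$, the restriction of $U_x$ to $\ker x^*$ is admissible.
\end{proof}

\begin{thm}\label{thm-rot}
Let $X$ have paired width $\La$, let $G$ be a subgroup of $\Iso(X)$, and let $D$ be
a dense $G$-invariant subset of $S_X$. There is a Hilbertian space $Y$ of constant
width $\La$, containing $X$ isometrically, such that:
\begin{enumerate}
\item $D$ lies in a single orbit of $\Iso(Y)$;
\item the action of $G$ extends to an isometric action on $Y$;
\item $X$ is $1$-complemented in $Y$.
\end{enumerate}
If $D$ is countable, then $Y$ is separable.
\end{thm}

We glue copies of $X$ along a tree and attach Hilbert norms to each choice of a
root. Two such norms can be compared by a computation on the path joining the
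roots. This mechanism is due to Pytlik and Szwarc \cite{PS} and to Bo\.zejko and
Fendler \cite{BF}, in their work on uniformly bounded representations of free
groups. Theorem \ref{thm-compl} then supplies the norm of $Y$.

\begin{proof}
\emph{The tree.} Let $\Gamma$ be the group generated by the elements of $D$, viewed
as letters, subject to $x^2=1$ for each letter. Its Cayley graph is a tree, in which
the edge between $\gamma$ and $\gamma x$ has label $x$. Call the words of even
length \emph{copies} and those of odd length \emph{joints}. For a copy $v$ and a
vertex $\gamma\ne v$, let $x(v,\gamma)$ be the label of the first edge on the path
from $v$ to $\gamma$.

Take the algebraic direct sum of one copy $j_vX$ of $X$ for each even word $v$.
Let $V$ be its quotient by the relations $j_vx=j_{v'}y$, where $x,y\in D$ and
$vx=v'y$. For a joint $p=vx$ we may thus write $e_p=j_vx$.

For joints $q,p$, define $\tau(q,p)$ as a product over the copies on the path from
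$q$ to $p$. A copy entered through the label $y$ and left through the label $x$
contributes the factor $x^*(y)$. In particular $\tau(p,p)=1$. Put
$$
t_p(j_vz)=x^*(z)\,\tau(vx,p),\qquad\text{where } x=x(v,p).
$$
For every $y\in D$ this gives $t_p(j_vy)=\tau(vy,p)$, so $t_p$ is a well defined
linear functional on $V$. For a copy $v$ define $P_v:V\to X$ by $P_vj_vz=z$ and
$$
P_vj_{v'}z=t_{vy}(j_{v'}z)\,y,\qquad\text{where } v'\ne v,\ y=x(v,v').
$$
This is also well defined: every representative of $e_q$ is sent to
$\tau(q,vy)y$, with $y=x(v,q)$. Checking on each $j_{v'}X$, we find
\begin{equation}\label{eq-tP}
x^*(P_vz)=t_{vx}(z)\qquad(x\in D,\ z\in V).
\end{equation}
Consequently, for a joint $p$ and $x=x(v,p)$, the vector
$$
u_v^p(z)=P_vz-t_{vx}(z)\,x
$$
belongs to $\ker x^*$. If $z\in j_{v'}X$ and $v$ is not on the path from $v'$ to $p$,
then $x(v,v')=x(v,p)$, so $u_v^p(z)=0$. Hence for each $z\in V$ only finitely many
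$u_v^p(z)$ are nonzero.

\medskip

\emph{The forms.} Given a joint $p$, choose for every copy $v$ a form $b_v$
admissible at $x(v,p)$. For each such choice $b=(b_v)$ put
\begin{align*}
U_p^b(z)&=t_p(z)^2+\sum_vb_v(u_v^p(z)),\\
L_p^b(z)&=t_p(z)^2+\La^{-1}\sum_vb_v(u_v^p(z)).
\end{align*}

\begin{claim}\label{claim-tree}
$L_p^b\le U_q^c$ for all joints $p,q$ and all admissible choices $b,c$.
\end{claim}

Let $p=p_0,v_1,p_1,\dots,v_n,p_n=q$ be the path from $p$ to $q$. For a copy $v$ off
this path, $x(v,p)=x(v,q)$ and so $u_v^p=u_v^q$. By \eqref{eq-bb}, its contribution
to $L_p^b$ is at most its contribution to $U_q^c$.

Put $z_i=P_{v_i}z$ and $t_i=t_{p_i}(z)$. By \eqref{eq-pair} and \eqref{eq-tP},
$$
t_{i-1}^2+\La^{-1}b_{v_i}(u_{v_i}^p(z))\le F(z_i)\le t_i^2+c_{v_i}(u_{v_i}^q(z)).
$$
When we sum over $1\le i\le n$, the terms $t_1^2,\dots,t_{n-1}^2$ cancel and leave
$$
t_0^2+\La^{-1}\sum_ib_{v_i}(u_{v_i}^p(z))\le t_n^2+\sum_ic_{v_i}(u_{v_i}^q(z)).
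$$
This proves the claim.

\medskip

\emph{The norm.} Let $\Wcal$ consist of all the forms $U_p^b$ and $\La L_p^b$.
Since $U_p^b\le\La L_p^b$, Claim \ref{claim-tree} gives $W\le\La W'$ for all
$W,W'\in\Wcal$. Divide $V$ by the common kernel of these forms and complete it.
We obtain a Hilbert space on which $\Wcal$ has ratio $\La$. Let $Y$ be this space
with the norm from Theorem \ref{thm-compl}. It has constant width $\La$, and
\begin{equation}\label{eq-Y}
L_p^b\le\|\cdot\|_Y^2\le U_p^b .
\end{equation}
If $D$ is countable, then $X$ is separable and $\Gamma$ is countable, so $Y$ is
separable.

Let $j=j_1$ correspond to the empty word, and regard a letter $x\in D$ also as a
joint. For $u\in\ker x^*$ we have
$$
U_x^b(j(tx+u))=t^2+b_1(u),\qquad L_x^b(j(tx+u))=t^2+\La^{-1}b_1(u).
$$
By \eqref{eq-pair} and \eqref{eq-Y}, the map $j:X\to Y$ is bounded, and
$\|jx\|_Y=1$. As $D$ is dense in $S_X$, the map $j$ is an isometric embedding.
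By \eqref{eq-tP} and \eqref{eq-Y},
$$
|x^*(P_1z)|=|t_x(z)|\le\|z\|_Y\qquad(x\in D).
$$
The functionals $x^*$, $x\in D$, norm $X$. So $P_1$ induces a contraction $Y\to X$
with $P_1j=\mathrm{id}$, which proves (3).

\medskip

\emph{The isometries.} An even word $\gamma$ acts on $V$ by
$j_vz\mapsto j_{\gamma v}z$. An element $g\in G$ permutes the letters, hence
defines an automorphism $\hat g$ of $\Gamma$, and acts on $V$ by
$j_vz\mapsto j_{\hat gv}(gz)$. Both actions respect the relations. Both permute
$\Wcal$, because we allowed all admissible choices. By Theorem \ref{thm-compl}
they induce isometric actions on $Y$. The second action gives (2). For $x,y\in D$,
the even word $yx$ sends $jx=e_x$ to $e_y=jy$, and this gives (1).
\end{proof}

We can now answer the relative version of Question \ref{q-M}.

\begin{thm}\label{thm-char}
For a Banach space $X$ the following are equivalent.
\begin{enumerate}
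\item $X$ embeds isometrically in a Hilbertian space $Y$ so that $S_X$ lies in a
single orbit of $\Iso(Y)$.
\item $w(X)<\infty$.
\item $X$ is $2$-uniformly convex and $2$-uniformly smooth.
\end{enumerate}
In this case the infimum $r(X)$ of $d(Y)$ over the spaces $Y$ in {\rm(1)} satisfies
$$
w(X)^{1/2}\le r(X)\le w(X).
$$
\end{thm}

\begin{proof}
Lemma \ref{lem-par} shows that (2) and (3) are equivalent. Lemma \ref{lem-orbit}
shows that (1) implies (2), with $w(X)\le d(Y)^2$. If $X$ has constant width $\ka$,
apply Lemma \ref{lem-pair} and then Theorem \ref{thm-rot} with $D=S_X$. This gives
(1) with $d(Y)^2\le\ka^2$.
\end{proof}

If $X$ is separable, a countable $D$ gives a separable $Y$ with the same bound and
with $S_X$ in the closure of one orbit.

\begin{cor}\label{cor-dil}
Let $G$ be a group of operators on $H$ bounded by $M$. There are a Hilbert space
$\widetilde H$, containing $H$ isomorphically, and a group $\widetilde G$ of
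operators on $\widetilde H$ bounded by $M^2$, such that the action of $G$ extends to
an action of a subgroup of $\widetilde G$, and all lines of $H$ lie in one
$\widetilde G$-orbit.
\end{cor}

\begin{proof}
Corollary \ref{cor-group} and Lemma \ref{lem-pair} give a $G$-invariant renorming $X$
of paired width $M^4$. Apply Theorem \ref{thm-rot} with $D=S_X$. Let
$\widetilde G=\Iso(Y)$, and let $\widetilde H$ be $Y$ with the inner product of any
$Q\in\Ucal_{M^4}(Y)$. Then $Q\circ g\le M^4Q$ for all $g\in\widetilde G$.
\end{proof}

\begin{rmk}
Here is where the method stops. Start from a separable non-Euclidean space $X_0$ of
constant width $\ka$. Apply Lemma \ref{lem-pair} and Theorem \ref{thm-rot}
repeatedly, each time extending the countable group obtained so far. This gives
spaces $X_0\subset X_1\subset\cdots$ whose union has an almost transitive
completion. But we only obtain $w(X_n)\le\ka^{2^n}$, so we cannot conclude that the
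limit is Hilbertian. Theorems \ref{thm-compl} and \ref{thm-rot} lose nothing; the
whole loss comes from Lemma \ref{lem-pair}.
\end{rmk}

A positive answer to the next question would therefore give a non-Euclidean almost
transitive norm on $\ell_2$.

\begin{question}
In Theorem \ref{thm-rot}, can $Y$ be chosen to have paired width $\La$?
\end{question}

\end{document}
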